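\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cC{\mathcal{C}}
\def\RW{\mathrm{RW}}
\def\USF{\mathsf{USF}}

\begin{document}
\begin{center}
{\large\bf Uniform spanning forests associated with biased random walks\\ on arbitrary Cayley graphs of $\Z^d$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Give each edge $e$ of a Cayley graph of $\Z^d$, $d\ge2$, the conductance $\lambda^{-|e|}$, where $0<\lambda<1$ and $|e|$ is the distance from $e$ to the origin. For the standard generators, Shi, Sidoravicius, Song, Wang and Xiang proved that the uniform spanning forest has finitely many trees if and only if $d\le3$. We extend this, with an exact count, to every generating set when $\lambda$ is close to $1$, and to every $\lambda$ when the generators span a reflexive polytope. For $d=2$ we determine the number of trees for all generating sets and all $\lambda$. We also show that the dichotomy fails in general, in both directions: for every $d\ge2$ and every $\lambda\in(0,1)$, one Cayley graph of $\Z^d$ gives exactly two trees and another gives infinitely many.
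\end{abstract}

\section{Introduction and main results}

Let $d\ge2$ and let $S\subset\Z^d\setminus\{0\}$ be a finite symmetric generating set. Write $|x|$ for the word length of $x$. For $\lambda\in(0,1)$, give the edge $\{x,y\}$ of the Cayley graph the conductance $\lambda^{-\min(|x|,|y|)}$. The random walk on this network is the $\lambda$-biased walk $\RW_\lambda$. The free and wired uniform spanning forests of the network coincide \cite[Theorem 4.1]{SSSWX}. We denote them by $\USF_\lambda$ and always work with the wired one.

For unit conductances on the standard lattice, Pemantle \cite{Pe} proved that the forest is connected exactly when $d\le4$. This does not depend on the generators \cite{BLPS}. For the standard generators and $\lambda<1$, Shi, Sidoravicius, Song, Wang and Xiang \cite{SSSWX} proved that $\USF_\lambda$ has $2^d$ trees if $d\le3$ and infinitely many if $d\ge4$. Martinez Dibene \cite{MD} found the same critical dimension for a constant drift along one axis. In another direction, Pete and Tim\'ar \cite{PT} showed that the connectivity of the unweighted free forest on a virtually free group can depend on the generators.

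We ask whether the dichotomy of \cite{SSSWX} holds for every $S$. Its proof uses that the word length is linear on each orthant and that the drift points into the orthant. Neither property survives a change of generators, so we first describe what replaces them.

Suppose that $\phi:\Z^d\to\Z$ changes by at most $1$ along edges. The \emph{$\phi$-walk} at $x$ picks $s\in S$ uniformly and moves to $x+s$, except that a move which decreases $\phi$ is accepted only with probability $\lambda$. This chain is reversible with respect to $\lambda^{-\phi}$. We write $X$ for the $|\cdot|$-walk. It is $\RW_\lambda$ with holding times inserted, so the two have the same range.

Let $P$ be the convex hull of $S$. For a facet $F$ of $P$, let $\ell_F$ be the linear form equal to $1$ on $F$, let $\cC_F$ be the cone over $F$, and let $\Lambda_F$ be the finite-index subgroup generated by $S\cap F$. Define
\begin{equation}\label{e:bF}
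b_F(x):=\min\{n+\ell_F(z):\ x=s_1+\dots+s_n+z,\ n\ge0,\ s_i\in S,\ z\in\Lambda_F\}.
\end{equation}
This integer changes by at most $1$ along edges, it satisfies $\ell_F\le b_F\le|\cdot|$, and $b_F-\ell_F$ is $\Lambda_F$-periodic. Modulo $\Lambda_F$, the $b_F$-walk is a finite irreducible chain, with stationary law $\pi_F$, say. Since $\sum_{s\in S}s=0$, the velocity of the $b_F$-walk is
\begin{equation}\label{e:v}
v_F=\frac{1-\lambda}{\#S}\sum_{s\in S}\pi_F\{x:\ b_F(x-s)<b_F(x)\}\,s .
\end{equation}
For adjacent facets $F,F'$, draw an \emph{arrow} $F\to F'$ if $\ell_{F'}(v_F)\ge\ell_F(v_F)$. Call $F$ \emph{stable} if no arrow leaves it, that is, if $v_F$ lies in the interior of $\cC_F$. The arrows are found from $S$ and $\lambda$ by a finite computation.

\begin{thm}\label{T:acyclic}
Suppose that the arrows form no directed cycle. Then almost surely the number of trees of $\USF_\lambda$ equals the number of stable facets if $d\le3$, and is infinite if $d\ge4$. The hypothesis holds in each of the following cases.

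{\bf (i)} $S$ is arbitrary and $\lambda_0(S)<\lambda<1$, for some $\lambda_0(S)<1$.

{\bf (ii)} $\lambda\in(0,1)$ is arbitrary and $P$ is reflexive, meaning that every $\ell_F$ is integer-valued on $\Z^d$. In this case all facets are stable.
\end{thm}

For the standard generators, (ii) is the theorem of \cite{SSSWX}. It also gives, for every $\lambda$, six trees on the triangular lattice and fourteen on the face-centred cubic lattice. In the plane no hypothesis is needed.

\begin{thm}\label{T:plane}
Let $d=2$, and let $S$ and $\lambda\in(0,1)$ be arbitrary. If the arrows form a directed cycle going all the way around $P$, then $\USF_\lambda$ a.s.\ has infinitely many trees. Otherwise the number of trees is a.s.\ the number of stable facets plus the number of pairs $\{F,F'\}$ with $F\to F'\to F$.
\end{thm}

Directed cycles do occur, and they can reverse the dichotomy in every dimension.

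\begin{thm}\label{T:examples}
For every $d\ge2$ and $\lambda_1\in(0,1)$, there are finite symmetric generating sets $S^+$ and $S^-$ of $\Z^d$ such that, for all $\lambda\in(0,\lambda_1]$, $\USF_\lambda$ a.s.\ has exactly two trees for $S^+$ and infinitely many trees for $S^-$.
\end{thm}

Thus $\lambda_0(S)$ cannot be chosen independently of $S$. Moreover, in every dimension $d\ge2$ there is a Cayley graph on which the number of trees passes between finite and infinite as $\lambda$ varies. For $S^+$ the walk is captured by one of two rays. For $S^-$ it spirals and never forgets its phase.

As in \cite{SSSWX}, trees are counted through intersections of walks. The approach of following a piecewise homogeneous walk along the velocities of induced chains comes from the theory of walks in orthants; see \cite{FMM}. Section~\ref{s:speed} treats the word length and the speed. Section~\ref{s:inter} studies intersections, and Section~\ref{s:usf} contains the proofs of the three theorems. Constants $c,C>0$ may depend on $S$ and $\lambda$.

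\section{Word length, spectral radius and speed}\label{s:speed}

Let $\|x\|:=\max_F\ell_F(x)$ be the norm with unit ball $P$. Distances in $\R^d$ refer to this norm. Put
$$
\delta_F:=\min_{F'\text{ adjacent to }F}(\ell_F-\ell_{F'}),\qquad\text{so that}\quad \cC_F=\{\delta_F\ge0\}=\{\ell_F=\|\cdot\|\}.
$$
The function $\delta_F$ is superadditive and changes by at most $2$ along edges. For a vertex $u$ of $P$, put
$$
b_u(x):=\lim_{k\to\infty}(|x+ku|-k),\qquad \delta_u:=\max_{F\ni u}\ell_F-\max_{F\not\ni u}\ell_F .
$$
The sequence defining $b_u(x)$ is nonincreasing and bounded below, and $b_u(x+u)=b_u(x)+1$.

Part (i) of the next lemma is a form of Gomory's asymptotic theorem \cite{Go} (see also \cite{Kh}), and the first estimate in (iii) is a case of Burago's theorem \cite{Bu}. We include the short proofs.

\begin{lem}\label{L:metric}
There is $R_0\ge2$ such that the following hold, with $A_F:=\{\delta_F\ge R_0\}$ and $A_u:=\{\delta_u\ge R_0\}$.

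{\bf (i)} $|\cdot|=b_F$ at every lattice point of $A_F$ and at its neighbours.

{\bf (ii)} $|\cdot|=b_u$ at every lattice point of $A_u$ and at its neighbours.

{\bf (iii)} $|x|=\|x\|+O(1)$ and $b_u(x)=\max_{F\ni u}\ell_F(x)+O(1)$.
\end{lem}

\begin{proof}
(i) Let $T=S\cap F$. The finitely many points of $\Lambda_F$ of the form $\sum_{s\in T}t_ss$ with $0\le t_s<1$ are integer combinations of $T$ with coefficients at least $-K$, for some $K$. Suppose that $z\in\Lambda_F$ and $z-K\sum_{s\in T}s\in\cC_F$. Write the latter vector as a nonnegative real combination of $T$ and take integer parts. This shows that $z$ is a nonnegative integer combination of $T$, so $|z|\le\ell_F(z)$.

The minimising word in \eqref{e:bF} can be chosen to depend only on the coset of $x$, and then $x-z$ is bounded. Hence $|x|\le n+\ell_F(z)=b_F(x)\le|x|$ once $\delta_F(x)$ is large.

(ii) Let $T\subset S$ be a set contained in no facet that avoids $u$. The smallest face containing $T$, possibly $P$ itself, then contains $u$. The barycentre of $T$ lies in the relative interior of this face. So for some integer $K_T\ge1$, the vector $K_T\sum_{s\in T}s$ is a sum of $K_T\#T$ vertices of $P$, one of which is $u$. Let $K=\max_TK_T$.

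Take a geodesic word for $x$, and let $T$ be the set of letters it uses at least $K$ times. If $T\subset F$ for some $F\not\ni u$, then $\delta_u(x)\le|x|-\ell_F(x)\le2K\#S$. Otherwise an exchange of letters produces a geodesic word containing $u$, so $|x-u|=|x|-1$. Since $\delta_u(x+u)\ge\delta_u(x)$, we obtain $|x+ku|=|x|+k$ for all $k\ge0$ whenever $\delta_u(x)>2K\#S$.

(iii) Adding a fixed lattice vector moves $\cC_F$ into $A_F$, so the first estimate follows from (i). The second follows because $\|x+ku\|-k=\max_{F\ni u}\ell_F(x)$ for large $k$.
\end{proof}

Thus $X$ can be coupled to agree with a $b_F$-walk until it leaves $A_F$, and with a $b_u$-walk until it leaves $A_u$. All these walks follow any prescribed path of length $n$ with probability at least $(\lambda/\#S)^n$. We refer to this as \emph{ellipticity}.

\begin{lem}\label{L:speed}
Let $\phi$ be $b_F$ or $b_u$, and let $Z$ be the $\phi$-walk. Then $\P_x(\phi(Z_n)\le\phi(x)+cn)\le Ce^{-cn}$ for all $x$ and $n$.
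\end{lem}

\begin{proof}
In both cases some $u\in S$ satisfies $\phi(\cdot+u)=\phi+1$. The transition operator is an average, over the pairs $\pm s$, of reversible Markov operators on $\ell^2(\lambda^{-\phi})$. Each has norm at most $1$. The operator of the pair $\pm u$ acts on each line $x+\Z u$ as the walk stepping forward with probability $1/2$ and backward with probability $\lambda/2$. Its norm is at most $\sqrt\lambda+(1-\lambda)/2<1$.

The transition operator therefore has norm $\rho<1$, and $\P_x(Z_n=y)\le\rho^n\lambda^{-(\phi(y)-\phi(x))/2}$. Now sum over the $O(n^d)$ reachable points $y$ with $\phi(y)\le\phi(x)+cn$, for small $c$.
\end{proof}

\begin{lem}\label{L:periodic}
Let $Z$ be the $b_F$-walk. Then $\ell_F(v_F)>0$, and $Z_n=Z_0+nv_F+M_n+O(1)$ for a martingale $M$ with bounded increments and $M_0=0$. Moreover, for $H\ge1$:

{\bf (i)} $\P(\|Z_n-Z_0-nv_F\|\ge H)\le Ce^{-cH^2/n}$, and for each $\eta>0$,
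$$\P(\exists n:\ \|Z_n-Z_0-nv_F\|\ge H+\eta n)\le C_\eta e^{-c_\eta H}.$$

{\bf (ii)} Let $y\ne0$ be a linear form with $y(v_F)\le0$, and let $\tau=\inf\{n:y(Z_n)\le y(Z_0)-H\}$. Then $\E[\tau\wedge t]\le C_yH\sqrt t$ for $t\ge1$. In particular $\tau<\infty$ a.s. If $y(v_F)<0$, then $\E\tau\le C_yH$.
\end{lem}

\begin{proof}
Solving the Poisson equation on $\Z^d/\Lambda_F$ gives a periodic function $\chi$ such that $Z_n+\chi(Z_n)-nv_F$ is a martingale. Azuma's inequality gives (i). Lemma~\ref{L:speed} then gives $\ell_F(v_F)>0$.

For (ii), put $m_n=y(M_n)$ and choose $s\in S\cap F$ with $y(s)\ne0$. From any point, holding and moving by $s$ both have probability bounded below, and they lead to the same coset. So the increments of $m$ have conditional variance at least $c$. Let $B$ bound these increments.

With $H'=H+C_y$, the time $\tau$ is at most the hitting time of $(-\infty,-H']$ by $m$. Apply optional stopping to $m$ and to $(m+H'+B)(\sqrt t+B-m)$. We find that $m$ leaves $(-H',\sqrt t)$ in mean time $O(H\sqrt t)$, and leaves at the top with probability $O(H/\sqrt t)$. This proves the first bound. The last bound is also an application of optional stopping.
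\end{proof}

\section{Intersections of two independent random walks}\label{s:inter}

\subsection{Periodic walks}

We use the following theorem of Lyons, Peres and Schramm \cite{LPS}. If a Markov kernel is invariant under a transitive group and its Green function satisfies $\sum_zG(o,z)^2=\infty$, then two independent chains started at $o$ a.s.\ intersect infinitely often. As in \cite{MD}, we evaluate this sum by Fourier analysis.

\begin{prop}\label{P:inter}
{\bf (i)} If $d\le3$, two independent $b_F$-walks with any starting points a.s.\ intersect infinitely often. If $d\ge4$ and they start at $z,z'\in\Lambda_F$, the probability that they intersect tends to $0$ as $\|z-z'\|\to\infty$.

{\bf (ii)} Suppose that the first return time $\tau$ of the $b_u$-walk to $\Z u$ satisfies $\E_0[\tau\wedge t]\le C\sqrt t$ for $t\ge1$. Then two independent $b_u$-walks with any starting points a.s.\ intersect infinitely often.
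\end{prop}

\begin{proof}
Let $\Lambda$ be $\Lambda_F$ in (i) and $\Z u$ in (ii). Let $Z$ be the walk started at $0$, let $G$ be its Green function, and let $\tau$ be its first return time to $\Lambda$. The successive visits to $\Lambda$ form a random walk on $\Lambda$ with independent increments distributed as $\xi=Z_\tau$.

Let $\hat\mu$ be the characteristic function of $\xi$. Apply Parseval's identity to $(1-r\hat\mu)^{-1}$ and let $r\uparrow1$. Fatou's lemma and the bound $|1-r\hat\mu|\ge r|1-\hat\mu|$ show that
\begin{equation}\label{e:bubble}
\sum_{z\in\Lambda}G(0,z)^2<\infty\iff\int|1-\hat\mu(\theta)|^{-2}\,d\theta<\infty ,
\end{equation}
where the integral is over the dual torus of $\Lambda$.

In (i), $\xi$ has exponential tails and mean $\E[\tau]v_F\ne0$, and its support generates $\Lambda$. Hence $\hat\mu\ne1$ away from $0$, and $|1-\hat\mu(\theta)|\asymp|\theta\cdot v_F|+\|\theta\|^2$ near $0$. Integrating first in the direction of $v_F$ leaves the integral of $\|\theta'\|^{-2}$ near the origin of $\R^{d-1}$. This is finite exactly when $d\ge4$.

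In (ii), $\xi=ku$ with $|k|\le\tau$. So $|1-\hat\mu(\theta)|\le\E\min(2,|\theta|\tau)\le C|\theta|^{1/2}$, and the integral diverges.

When \eqref{e:bubble} diverges, the theorem of \cite{LPS} gives infinitely many intersections for two walks started at $0$. By irreducibility and the Markov property, the same holds for all starting points.

Finally, consider (i) with $d\ge4$. By ellipticity, $G(0,x)\le CG(0,z)$ for some $z\in\Lambda$ within bounded distance of $x$. So $G(0,\cdot)\in\ell^2(\Z^d)$. The probability of an intersection is at most $\sum_xG(0,x-z)G(0,x-z')$, which tends to $0$.
\end{proof}

\subsection{Planar walks attracted to a ray}

Let $d=2$, suppose that $F\to F'\to F$, and let $u$ be the common vertex of $F$ and $F'$. Write
$$x=a(x)u+y(x)u',\qquad y(x)\ge0,$$
where $u'$ is the vertex adjacent to $u$ on the same side of $\R u$ as $x$. The function $y$ is invariant under translation by $u$ and is linear on each side of $\R u$. By Lemma~\ref{L:metric}(iii), $b_u=a+y+O(1)$.

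\begin{prop}\label{P:ray}
In this situation the $b_u$-walk $Z$ has the following properties.

{\bf (i)} For each $\eta>0$, $\sup_x\P_x(\exists n:\ y(Z_n)>y(x)+H+\eta n)\to0$ as $H\to\infty$.

{\bf (ii)} There is $H$ such that $\P_x(a(Z_n)\ge a(x)-H\text{ for all }n)\ge1/2$ for all $x$.

{\bf (iii)} The return time $\tau$ to $\Z u$ satisfies $\E_0[\tau\wedge t]\le C\sqrt t$. If the inequalities defining the two arrows are strict, then $\E_0\tau<\infty$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{L:metric}(i) at $x+ku$ with $k$ large. For large $R$, it shows that $Z$ moves as the $b_F$-walk in one half-plane of $\{y\ge R\}$, and as the $b_{F'}$-walk in the other. We take $R$ so large that no edge joins these half-planes and the increments of $y$ are less than $R$. On either side, $y$ is a positive multiple of $|\ell_F-\ell_{F'}|$. So the arrows say that $y$ has nonpositive velocity in both half-planes.

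(i) Let $H>2R$ and suppose that $y(Z_n)>y(x)+H+\eta n$. Let $j<n$ be the last time at which $y(Z_j)\le y(x)+2R$. Between times $j$ and $n$ the walk stays in one half-plane, and $y$ gains at least $H-2R+\eta n$. A union bound over $j$ and $n$, with Lemma~\ref{L:periodic}(i), bounds the probability by $\sum_nCn\exp(-c(H-2R+\eta n)^2/n)$. This tends to $0$.

(ii) By Lemma~\ref{L:speed}, for large $H'$ we have $b_u(Z_n)\ge b_u(x)+cn-H'$ for all $n$ with probability at least $3/4$. Combine this with (i) for $\eta=c$, and with $a=b_u-y+O(1)$.

(iii) Modulo $\Z u$, the strip $\{y<R\}$ contains finitely many lattice points. By ellipticity, the number of visits to the strip before $\tau$ has finite mean. By Lemma~\ref{L:periodic}(ii), the time between consecutive visits, truncated at $t$, has conditional mean at most $C\sqrt t$. In the strict case it has bounded conditional mean without truncation. Summing over the visits proves both claims.
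\end{proof}

\subsection{Spiralling planar walks}

\begin{prop}\label{P:spiral}
Let $d=2$ and suppose that the arrows go all the way around $P$. Then for every $k$ there are $k$ starting points from which independent copies of $X$ have pairwise disjoint ranges with positive probability.
\end{prop}

\begin{proof}
Number the vertices $u_i$ cyclically so that $F_i=[u_i,u_{i+1}]$ satisfies $F_i\to F_{i+1}$. Write $\cC_i$ and $v_i$ for the cone and the velocity of $F_i$. Define linear forms $g_i,h_i$ by $x=g_i(x)u_i+h_i(x)u_{i+1}$. The arrows and the inequality $\ell_{F_i}(v_i)>0$ give
$$v_i=-\mu_iu_i+\nu_iu_{i+1},\qquad 0\le\mu_i<\nu_i .$$
Let $W_i$ be the set of points within distance $R$ of the ray $\R_+u_i$, where $R\ge1$ is so large that $\cC_i\setminus(W_i\cup W_{i+1})\subset A_{F_i}$. In Steps 1 and 2, $X$ starts at $x\in W_i$ with $r=\|x\|$ large, and $\sigma$ is the hitting time of $W_{i+1}$.

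\textbf{Step 1: leaving a ray.} Let $L=r^{1/8}$, $t=\lceil r^{1/2}\rceil$ and $\zeta=t\wedge\inf\{n:h_i(X_n)\ge L\}$. Up to time $t$, the walk stays in $\cC_{i-1}\cup\cC_i$ and meets no strip other than $W_i$. The form $h_i$ is a negative multiple of $g_{i-1}$, so $h_i(v_{i-1})\ge0$. Also $h_i(v_i)>0$.

Lemma~\ref{L:periodic}(ii), applied to $-h_i$, shows that each excursion from $W_i$, stopped at $\zeta$, has conditional mean length at most $CL\sqrt t$. At each visit to $W_i$, the walk has probability at least $c$ of entering $\cC_i$ within a bounded number of steps and then avoiding $W_i$ until time $t$. This follows from ellipticity and Lemma~\ref{L:periodic}(i). So the expected number of excursions is bounded, $\E\zeta\le CL\sqrt t$, and $\P(\zeta=t)\le Cr^{-1/8}$.

A $b_{F_i}$-walk started where $h_i\ge L$ keeps $h_i\ge L/2$ forever with probability at least $1-Ce^{-cL}$. Hence, outside an event of probability $O(r^{-1/8})$, the walk $X$ agrees during $[\zeta,\sigma]$ with a $b_{F_i}$-walk $Z$ started at $X_\zeta=ru_i+O(r^{1/2})$.

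\textbf{Step 2: a phase.} We define a function $\psi$ with values in $\R/\Z$, and a function $e(r)$, with the following property. Outside an event of probability at most $e(r)$, we have $\sigma<\infty$ and
\begin{equation}\label{e:phase}
\operatorname{dist}(\psi(X_n),\psi(x))\le e(r)\quad\text{for all }n\le\sigma .
\end{equation}

First note what happens when $\mu_i>0$. Put $\kappa_i=\nu_i/\mu_i>1$. By Step 1 and Lemma~\ref{L:periodic}(i), with probability $1-O(r^{-1/8})$ the path up to $\sigma$ stays within $O(r^{2/3})$ of the segment $[ru_i,\kappa_iru_{i+1}]$, and $\|X_\sigma\|=\kappa_ir+O(r^{2/3})$.

\emph{Case 1: every $\mu_i$ is positive.} Let $\kappa=\prod_i\kappa_i$. On $\cC_i\setminus\{0\}$ put $\psi=\log_\kappa(\nu_ig_i+\mu_ih_i)+\theta_i\pmod 1$. The constants $\theta_i$ can be chosen to make $\psi$ continuous, because the total mismatch around the origin is $\log_\kappa\kappa=1$. The function $\psi$ is constant on the segment above, and its local Lipschitz constant is $O(1/\|x\|)$. So \eqref{e:phase} holds with $e(r)=Cr^{-1/8}$.

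\emph{Case 2: some $\mu_i$ vanishes.} On $\cC_i$ put $\varrho=\|\cdot\|$ if $\mu_i>0$, and $\varrho=\|\cdot\|+g_i^2$ if $\mu_i=0$. On a common ray use either value. Far from the origin, set $\psi=\log_2\log\varrho\pmod1$.

Within $O(r^{1/2})$ of $ru_i$ we have $\varrho\asymp r$ or $\varrho\asymp r^2$, so $\psi=\log_2\log r+O(1/\log r)$ there. This handles the times $n\le\zeta$. Together with the segment estimate, it also handles the whole crossing if $\mu_i>0$.

Suppose that $\mu_i=0$, and put $K=\log r$. By Lemma~\ref{L:periodic} and Doob's inequality, the following all hold with probability $1-O(1/K)$:
\begin{itemize}
\item $g_i(Z_n)\le0$ for some $n\le K^2r^2$;
\item $g_i(Z_n)\ge r/2$ for $n\le r^2/K$, and $|g_i(Z_n)|\le K^2r$ for $n\le K^2r^2$;
\item $\ell_{F_i}(Z_n)\asymp r+n$ for all $n$.
\end{itemize}
Then $\|X_\sigma\|$, and $\varrho(X_n)$ for $\zeta\le n<\sigma$, lie in $[cr^2/K,\,CK^4r^2]$. Thus \eqref{e:phase} holds with $e(r)=C\log\log r/\log r$.

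\textbf{Step 3: iteration.} Start at $ru_0$, with $r$ a large integer, and apply Step 2 to the successive crossings. As long as no exceptional event occurs, the radii $r_j$ at which the crossings begin grow at least geometrically. In Case 2, moreover, $\log r_j$ is multiplied by at least $3/2$ in each full turn. In both cases $\sum_je(r_j)$ has a deterministic bound that tends to $0$ as $r\to\infty$. Hence, for every $\eta>0$,
$$\P_{ru_0}\Big(\sup_n\operatorname{dist}(\psi(X_n),\psi(ru_0))\le\eta\Big)\to1\qquad(r\to\infty).$$
Every tail of the sequence $\psi(ru_0)$ is dense in $\R/\Z$. It remains to choose $k$ distant starting points whose phases are more than $1/(2k)$ apart, and to take $\eta=1/(4k)$.
\end{proof}

\section{Uniform spanning forests associated with $\RW_\lambda$}\label{s:usf}

By \cite[Theorem 9.4]{BLPS}, the number of trees in the wired forest of a connected network is a.s.\ the supremum of the integers $k$ with the following property: from suitable starting points, $k$ independent network walks have pairwise disjoint ranges with positive probability.

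\subsection{Counting trees: proofs of Theorems \ref{T:acyclic} and \ref{T:plane}}

\begin{lem}\label{L:count}
Let $B_1,\dots,B_N$ be disjoint sets, each of the form $A_F$ or $A_u$, and let $\phi_j$ be the corresponding function $b_F$ or $b_u$. Suppose that:

{\bf (a)} the probability that $X$ eventually stays in one of the $B_j$ is bounded below, uniformly in the starting point;

{\bf (b)} for each $j$, from some starting point, $X$ never leaves $B_j$ with positive probability;

{\bf (c)} for each $j$, two independent $\phi_j$-walks with any starting points a.s.\ intersect.

\noindent Then $\USF_\lambda$ a.s.\ has exactly $N$ trees.
\end{lem}

\begin{proof}
By (b) there are at least $N$ trees. By L\'evy's zero--one law, the event in (a) has probability one. So among $N+1$ independent walks, two stay in the same $B_j$ from some time $n$ on. For each fixed $n$ and $j$, their futures on this event agree with those of two independent $\phi_j$-walks. By (c) they a.s.\ intersect.
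\end{proof}

The next lemma lets us avoid any analysis of $X$ near the boundaries of the cones.

\begin{lem}\label{L:exit}
There is $c>0$ such that the following holds whenever $\delta_F(x)\ge-R_0$. If $F$ is stable, then with $\P_x$-probability at least $c$ the walk $X$ eventually stays in $A_F$. If $F$ is not stable, then with $\P_x$-probability at least $c$ it hits $\{\delta_{F'}\ge-R_0\}$ for some $F'$ with $F\to F'$.
\end{lem}

\begin{proof}
Fix a large $H$ and a lattice vector $w$ with $\delta_F(w)\ge H+2R_0$. By ellipticity, $X$ moves from $x$ to $x+w$ with probability bounded below. From there, couple it with a $b_F$-walk $Z$ until the exit time $\tau$ from $A_F$.

By Lemma~\ref{L:periodic}(i), with probability at least $1/2$ we have $(\ell_F-\ell_{F'})(Z_n)\ge R_0$ for all $n$ and all adjacent facets $F'$ with $F\not\to F'$. If $F$ is stable, then $\tau=\infty$ on this event.

Otherwise $\tau<\infty$ a.s., by Lemma~\ref{L:periodic}(ii). On the same event, $(\ell_F-\ell_{F'})(X_\tau)<R_0$ for some $F'$ with $F\to F'$. Since $R_0\ge2$, the point $X_\tau$ is still in $\cC_F$. Therefore $\delta_{F'}(X_\tau)\ge\ell_{F'}(X_\tau)-\|X_\tau\|>-R_0$.
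\end{proof}

\begin{proof}[Proof of Theorem \ref{T:acyclic}]
If there is no directed cycle, every path of arrows reaches a stable facet in a bounded number of steps. If $F$ is stable, Lemma~\ref{L:periodic}(i) shows that $\P_x(X\text{ never leaves }A_F)\to1$ as $\delta_F(x)\to\infty$.

Let $d\le3$. Apply Lemma~\ref{L:count} to the sets $A_F$ with $F$ stable. Condition (b) has just been checked, and (c) is Proposition~\ref{P:inter}(i). Every point lies in some $\cC_F$, so (a) follows by iterating Lemma~\ref{L:exit}.

Let $d\ge4$. Take a stable facet $F$ and a point $w\in\Lambda_F$ in the interior of $\cC_F$. Start independent walks at $Lw,2Lw,\dots,kLw$. With probability tending to $1$ as $L\to\infty$, they all stay in $A_F$ and, by Proposition~\ref{P:inter}(i), have disjoint ranges. Since $k$ is arbitrary, there are infinitely many trees.

(i) As $\lambda\uparrow1$, $\pi_F$ tends to the uniform law on $\Z^d/\Lambda_F$. Under the uniform law,
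$$\P(b_F(x-s)<b_F(x))-\P(b_F(x+s)<b_F(x))=\E[b_F(x+s)-b_F(x)]=\ell_F(s).$$
By \eqref{e:v}, $\frac{\#S}{1-\lambda}v_F\to\frac12\sum_s\ell_F(s)s$. Equip the linear forms with the inner product $\langle\ell,\ell'\rangle=\sum_{s\in S}\ell(s)\ell'(s)$. There are finitely many pairs of facets, so for $\lambda$ close to $1$ every arrow $F\to F'$ satisfies $\langle\ell_{F'}-\ell_F,\ell_F\rangle\ge0$. It follows that
$$\langle\ell_{F'},\ell_{F'}\rangle\ge\langle\ell_F,\ell_F\rangle+\langle\ell_{F'}-\ell_F,\ell_{F'}-\ell_F\rangle>\langle\ell_F,\ell_F\rangle .$$
This excludes directed cycles.

(ii) Here $\ell_F(S)\subset\{-1,0,1\}$. The generators with $\ell_F(s)=\pm1$ belong to $\Lambda_F$. The moves with $\ell_F(s)=0$ satisfy detailed balance for the periodic measure $\lambda^{-(b_F-\ell_F)}$. So $\pi_F$ is proportional to this measure, and those moves contribute nothing to the velocity. Thus $v_F=\frac{1-\lambda}{\#S}\sum_{s\in S\cap F}s$, which lies in the interior of $\cC_F$.
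\end{proof}

\begin{proof}[Proof of Theorem \ref{T:plane}]
If the arrows go around $P$, apply Proposition~\ref{P:spiral}. Suppose that they do not. No facet has arrows to both of its neighbours, since that would give $v_F\in-\cC_F$ and $\ell_F(v_F)\le0$. So the arrows lead from any facet to a stable facet or to a pair $F\to F'\to F$.

Apply Lemma~\ref{L:count} to the sets $A_F$ for stable $F$, together with the sets $A_u$ for the common vertices $u$ of such pairs. These sets are disjoint, because $A_u$ lies in the interior of $\cC_F\cup\cC_{F'}$. Condition (c) follows from Propositions~\ref{P:inter} and~\ref{P:ray}(iii).

Consider a pair with common vertex $u$. On $\{a\ge0\}$ we have $\delta_u\ge ca$. Indeed, $\delta_u\ge0$ on $\{a=0\}$, and adding $tu$ with $t\ge0$ increases $\delta_u$ by at least $t\min_{F''\not\ni u}(1-\ell_{F''}(u))$. By Proposition~\ref{P:ray}(ii), when $a(x)$ is large, $X$ never leaves $A_u$ with probability at least $1/2$. This gives (b).

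From $\{\delta_F\ge-R_0\}$ or $\{\delta_{F'}\ge-R_0\}$, a bounded number of steps leads to such a point $x$. Together with Lemma~\ref{L:exit}, this gives (a).
\end{proof}

\subsection{Cycles of arrows: proof of Theorem \ref{T:examples}}

The idea is to freeze a family of generators in one cone while leaving it active in the next. In the first cone, each of these generators advances a residue modulo a large integer $D$, and this residue is trapped near a local maximum of the word length.

Fix $m=600$ and integers $k\ge m^2$ and $D\ge60$. Put
$$q=kD,\qquad \alpha=\lceil k/2\rceil D,\qquad\gamma_j=(\lceil3k/4\rceil+j)D+1\quad(1\le j\le m).$$
Then $\alpha+q/5\le\gamma_j\le7q/8$. For $\epsilon=\pm1$, let $S_\epsilon$ consist of the following vectors and their negatives:
\begin{gather*}
(q,q),\quad(q,-q),\quad(q,q-D),\quad(q-D,\epsilon q),\quad(q,\gamma_1),\quad(\gamma_1,\epsilon q),\\
(\alpha,\gamma_j),\quad(\gamma_j,\epsilon\alpha)\qquad(1\le j\le m).
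\end{gather*}
We have $\#S_\epsilon=4m+12$ and $P=[-q,q]^2$. The set $S_1$ is invariant under exchanging the coordinates, and $S_{-1}$ is invariant under a quarter turn.

Let $F$ be the facet $\{x_1=q\}$. The group $\Lambda_F$ contains $(0,D)$ and $(0,q-\gamma_1)$, and $q-\gamma_1\equiv-1\pmod D$. So $\Lambda_F=q\Z\times\Z$. By symmetry, $S_\epsilon$ generates $\Z^2$.

\begin{lem}\label{L:gadget}
There is $D_0(\lambda_1)$ such that, for $D\ge D_0$, $k\ge m^2$, $\lambda\le\lambda_1$ and $\epsilon=\pm1$, the velocity $v_F=(v_1,v_2)$ satisfies $0<v_1<v_2$.
\end{lem}

\begin{proof}
Lemma~\ref{L:periodic} gives $v_1>0$. We have $b_F(x)=f(x_1)$, where $f(t)$ is the minimum of $n+l$ over all representations
$$t=a_1+\dots+a_n+lq,\qquad l\in\Z,\quad a_i\in\pm\{q,\,q-D,\,\alpha,\,\gamma_1,\dots,\gamma_m\}.$$
Note that $f(0)=0$, that $f(t+q)=f(t)+1$, and that
\begin{equation}\label{e:mono}
f(t+D)\ge f(t+q)-1=f(t).
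\end{equation}
Regard $\pi=\pi_F$ as a law on $\Z/q\Z$, and put
$$J(a)=\pi\{t:f(t-a)<f(t)\}-\pi\{t:f(t+a)<f(t)\}\in[-1,1].$$
By \eqref{e:v}, $\frac{\#S_\epsilon}{1-\lambda}v_F=\sum J(s_1)s$, where the sum runs over the listed vectors $s=(s_1,s_2)$.

\textbf{Step 1: $J(\alpha)\ge1/6$.} By \eqref{e:mono}, a step by $\alpha$ never decreases $f$. So $J(\alpha)=\pi(E)$, where $E=\{t:f(t-\alpha)<f(t)\}$. Since $2\alpha-q$ is a nonnegative multiple of $D$, for $t\notin E$ we have
$$f(t+\alpha)\ge f(t-\alpha+q)=f(t-\alpha)+1\ge f(t)+1.$$
Thus $t+\alpha\in E$. The step by $\alpha$ has probability $m/(4m+12)\ge1/5$. Stationarity gives $\pi(E)\ge(1-\pi(E))/5$, which is the claim.

\textbf{Step 2: $\sum_jJ(\gamma_j)\le2$ for large $D$.} Let $t\equiv-K\pmod D$ with $1\le K\le D/20$. We first show that every optimal representation of $t$ has more terms of the form $-\gamma_i$ than of the form $+\gamma_j$.

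The difference between the numbers of terms $+\gamma_j$ and $-\gamma_i$ is congruent to $t$ modulo $D$. If it were nonnegative, there would be at least $19D/20$ terms $+\gamma_j$. Then
$$f(t)-t/q=\sum_i(1-a_i/q)\ge19D/160 .$$
On the other hand, $t'=t+K\gamma_1$ is a multiple of $D$, so $f(t')\le\lceil t'/q\rceil$ by \eqref{e:mono}. Hence $f(t)-t/q\le2K+1\le D/10+1$. As $D\ge60$, this is a contradiction.

Two facts follow for such $t$.
\begin{itemize}
\item Some step $+\gamma_i$ decreases $f$, since an optimal representation contains a term $-\gamma_i$.
\item No step $-\gamma_j$ decreases $f$. Otherwise some optimal representation would contain $+\gamma_j$, and hence also some $-\gamma_i$. Deleting both would give $f(t-\gamma_j+\gamma_i)\le f(t)-2$. But \eqref{e:mono} gives $f(t-\gamma_j+\gamma_i)\ge f(t-q)=f(t)-1$.
\end{itemize}

Exactly $M=m+1$ generators increase the residue of $t$ modulo $D$ by one. Their negatives decrease it by one, and all other generators preserve it. Let $\Phi$ be $\#S_\epsilon$ times the stationary net flow from one residue to the next. By stationarity, $\Phi$ does not depend on the residue. Summing over the residues gives
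$$D\Phi=(1-\lambda)\Big(J(\gamma_1)+\sum_jJ(\gamma_j)\Big).$$
Let $p_K=\pi\{t\equiv-K\bmod D\}$. The two facts above give
$$\Phi\le(M-1+\lambda)p_K-Mp_{K-1}\qquad(2\le K\le D/20).$$
If $\Phi>0$, then $p_{K-1}\le\beta p_K$ in this range, where $\beta=1-(1-\lambda_1)/M<1$. So in all cases $\Phi\le M\beta^{\lfloor D/20\rfloor-2}$. Choose $D_0$ so that $DM\beta^{\lfloor D/20\rfloor-2}\le1-\lambda_1$ for all $D\ge D_0$. Since $J(\gamma_1)\ge-1$, the claim follows.

\textbf{Step 3.} We have $0<\gamma_1-\epsilon\alpha\le2q$ and $\sum_j(\gamma_j-\gamma_1)\le m^2D\le q$. By Step 2, $\sum_jJ(\gamma_j)(\gamma_j-\epsilon\alpha)\le5q$. Each of the first six listed vectors contributes at least $-2q$ to $\sum J(s_1)(s_2-s_1)$. Therefore
$$\frac{\#S_\epsilon}{1-\lambda}(v_2-v_1)\ge J(\alpha)\sum_j(\gamma_j-\alpha)-5q-12q\ge\Big(\frac m{30}-17\Big)q>0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:examples}]
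Lemma~\ref{L:gadget} gives a strict arrow from the right side of the square to the top side. By symmetry, the arrows of $S_{-1}$ go around the square. Those of $S_1$ form two pairs of strict arrows, at the vertices $\pm(q,q)$. Theorem~\ref{T:plane} now settles the case $d=2$. Let $d\ge3$.

\textbf{Infinitely many trees.} Let $S^-=(S_{-1}\times\{0\})\cup\{\pm e_3,\dots,\pm e_d\}$, where $e_1,\dots,e_d$ is the standard basis. Then $|x|=|(x_1,x_2)|+\sum_{j\ge3}|x_j|$. So the first two coordinates of $X$ perform the planar walk with additional holding. Proposition~\ref{P:spiral} provides arbitrarily many walks with disjoint ranges.

\textbf{Two trees.} We glue $d-1$ planar examples along their attracting rays. Take copies $T_1,\dots,T_{d-1}$ of $S_1$ whose parameters $k_i,D_i$ are distinct large primes. The numbers $q_i=k_iD_i$ are then pairwise coprime. Put $u_i=(q_i,q_i)$, $Q=\prod_iq_i$ and $u=Qe_d$. Define
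$$\iota_i(x_1,x_2)=\frac Q{q_i}x_1e_d+(x_2-x_1)e_i,\qquad S^+=\bigcup_{i=1}^{d-1}\iota_i(T_i).$$
Then $\iota_i(u_i)=u$. By coprimality, the map $(z_i)\mapsto\sum_i\iota_i(z_i)$ from $(\Z^2)^{d-1}$ to $\Z^d$ is onto, and its kernel is $\{(n_iu_i)_i:\ n_i\in\Z,\ \sum_in_i=0\}$. In particular:
\begin{itemize}
\item $S^+$ generates $\Z^d$;
\item the sets $\iota_i(T_i)$ meet only in $\pm u$;
\item $\Z^d/\Z u\cong\prod_i(\Z^2/\Z u_i)$.
\end{itemize}
For $z=\sum_i\iota_i(z_i)$, the description of the kernel gives
$$|z+nu|-n=\min_{n_1+\dots+n_{d-1}=n}\ \sum_i\big(|z_i+n_iu_i|_{T_i}-n_i\big).$$
Letting $n\to\infty$, we obtain $b_u(z)=\sum_ib_{u_i}(z_i)$.

Let $Z$ be the $b_u$-walk. By this formula, its image in the $i$th factor $\Z^2/\Z u_i$ makes a step of the planar quotient chain whenever a letter of $\iota_i(T_i)$ is chosen. At other times that image does not move. If $\Pi_i$ denotes the planar quotient kernel acting on the $i$th factor, then the kernel of $Z$ modulo $\Z u$ is
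$$I+\sum_i\frac{\#T_i}{\#S^+}(\Pi_i-I).$$
Each $\Pi_i$ is positive recurrent by Proposition~\ref{P:ray}(iii), and the product of their stationary laws is stationary for this irreducible kernel. So the return time of $Z$ to $\Z u$ has finite mean. By Proposition~\ref{P:inter}(ii), two independent $b_u$-walks a.s.\ intersect.

The convex hull of $S^+$ is the cross-polytope with vertices $\pm u$ and $\pm w_i$, where $w_i=\iota_i(q_i,-q_i)$. Write $z=a(z)u+\sum_it_i(z)w_i$. Then
$$\delta_u=2a,\qquad \delta_{-u}=-2a,\qquad b_u=a+\sum_i|t_i|+O(1).$$
Here $|t_i(z)|$ is the planar function $y$ evaluated at $z_i$. Proposition~\ref{P:ray}(i) therefore applies to each $|t_i(Z_n)|$, since additional holding only slows the planar chain. Combine this with Lemma~\ref{L:speed}, as in the proof of Proposition~\ref{P:ray}(ii). We obtain $H$ such that, from every starting point, $a(Z_n)\ge a(Z_0)-H$ for all $n$ with probability at least $1/2$.

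Thus, when $a(X_0)\ge H+R_0$, the walk $X$ never leaves $A_u$ with probability at least $1/2$. The symmetric statement holds for $A_{-u}$. From every point, a bounded number of steps leads to $\{|a|\ge H+R_0\}$. Lemma~\ref{L:count}, applied to $A_u$ and $A_{-u}$, gives exactly two trees.
\end{proof}

\subsection{Discussion of the remaining cases}

For $d\ge3$ we have no general formula when the arrows contain a directed cycle. Theorem~\ref{T:examples} shows that the dimension alone does not decide finiteness there. In the plane, Theorem~\ref{T:plane} and the symmetry $x\mapsto-x$ show that the number of trees is even or infinite, so the forest is never connected. We do not know whether $\USF_\lambda$ can be connected on some Cayley graph of $\Z^d$ with $d\ge3$ and $\lambda<1$.

\end{document}
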